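# Homomorphisms, τ-regular components and bricks for clannish algebras and their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß described the homomorphisms and the indecomposable generically τ-regular components for skewed-gentle algebras in characteristic different from 2. We determine the homomorphisms between all string and band modules over semilinear clannish algebras, in any characteristic. We then classify the indecomposable generically τ-regular components, with their g-vectors and E-invariants, for every quotient of a finite-dimensional clannish algebra over any algebraically closed field. As an application we prove Demonet's conjecture and the second brick-Brauer–Thrall conjecture for these quotients.

## 1. Introduction

### Known results

Homomorphisms between string and band modules over string algebras were described by Crawley-Boevey [CB1] and Krause [K]. Crawley-Boevey [CB2] classified the indecomposable modules over clannish algebras, and Bennett-Tennenhaus and Crawley-Boevey [BC] extended this to semilinear clannish algebras. Geiß [G1] described homomorphisms for clans, leaving the case of asymmetric bands incomplete.

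For skewed-gentle algebras in characteristic $\ne2$, Geiß [G2, Theorems 5.5 and 6.4] completed this description. He also classified the indecomposable generically τ-regular components and computed their generic g-vectors and E-invariants. His method requires the special loops to be involutions. Jacobian algebras of surfaces with boundary are treated in [GLS1, GLW].

Demonet's conjecture says that an algebra with infinitely many bricks has a generically τ-regular component without a dense orbit. The second brick-Brauer–Thrall conjecture says that it has infinitely many bricks of one dimension. Both are open in general; see [MP2]. They are known for special biserial algebras [STV] and biserial algebras [MP1]. Brick-finiteness of skewed-gentle algebras is characterized in [GL, CJSW].

### New results

**A. Homomorphisms (Theorem 3.1).** For every semilinear clannish algebra covered by the classification in [BC], we compute the Hom space between any two finite-dimensional indecomposable modules. This includes characteristic 2, irreducible quadratic relations and division rings.

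**B. Components (Theorems 4.1 and 6.2).** Let $A$ be any quotient of a finite-dimensional clannish algebra over an algebraically closed field of any characteristic. We list its indecomposable generically τ-regular components and compute their generic g-vectors and E-invariants. The class contains all skewed-gentle, clannish and special biserial algebras of finite dimension. For clannish algebras the answer is independent of the field (Corollary 6.3).

**C. Bricks (Theorem 7.1).** Both conjectures above hold for every such $A$.

Result B removes the hypothesis on the characteristic from the main theorem of [G2], and allows arbitrary additional relations.

As in [K, G1, G2], we write the equations for a homomorphism on a product graph. When the special loops are not involutions, these equations couple different components of the graph. The main new tool is a real-valued *area* of a component, with respect to which the coupling is strictly triangular.

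## 2. Algebras, shapes and modules

Let $Q$ be a finite quiver in which some loops are called *special*. The other arrows are *ordinary*. Each vertex has two *sides* $h,\bar h$, subject to the following rules.

- Each ordinary arrow starts at a side of its tail and ends at a side of its head.
- At each side, at most one ordinary arrow starts and at most one ends.
- Each special loop occupies one side of its vertex, and nothing else uses that side.

Let $K$ be a division ring, with an automorphism $\sigma_a$ for each arrow $a$. For each special loop $s$, with $\sigma=\sigma_s$, fix $q_s=x^2-\beta x+\gamma$ such that

$$\gamma\neq0,\quad \sigma(\beta)=\beta,\quad\sigma(\gamma)=\gamma,\quad \beta\lambda=\sigma(\lambda)\beta,\quad\gamma\lambda=\sigma^2(\lambda)\gamma\qquad(\lambda\in K).$$

These are the conditions "non-singular" and "normal" of [BC]. Paths compose from right to left. Let $\Lambda$ be the semilinear path algebra, in which $a\lambda=\sigma_a(\lambda)a$, modulo the relations

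$$q_s(s)=0,\qquad ab=0\ \text{ if the ordinary arrow }b\text{ ends at the side where }a\text{ starts}.\tag{1}$$

Every normally bound semilinear clannish algebra of non-singular type is a quotient of such a $\Lambda$: take as sides the signs chosen in [BC, §2.4]. So it suffices to compute Hom spaces over $\Lambda$.

### Graphs

A *graph* $\Gamma$ consists of:

- a finite set $\Gamma_v$ of *nodes* for each vertex $v$;
- a partial injection $\Gamma_v\rightharpoonup\Gamma_w$ for each ordinary arrow $v\to w$, such that the composites $ab$ in (1) are nowhere defined;
- an involution of $\Gamma_v$ for each special loop at $v$.

The pairs $i\to a(i)$ are *ordinary edges*. The two-element orbits of the involutions are *special edges*, and their fixed points are *folds*.

A node $i$ has a *letter* at each side $h$ of its vertex. The letter is *in* if $i$ is in the image of the arrow ending at $h$, and *out* if $i$ is in the domain of the arrow starting at $h$. It is *special* if a special loop occupies $h$, and *stop* otherwise.

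Unless the letter is a stop, it leads to a node $i'$, entered through a side $h'$. At a fold, $(i',h')=(i,h)$. Continuing through $\bar h'$, and so on, we read a finite or infinite sequence of letters, the *ray* $w_h(i)$. Order the rays at $h$ lexicographically, with in $<$ stop $<$ out.

Define real numbers by $\varphi_h(i)=0$ at a stop, and otherwise by

$$\varphi_h(i)=c+\tfrac13\varphi_{\bar h'}(i'),\qquad c=-1,\,0,\,1\ \text{ for in, special, out}.\tag{2}$$

This is a convergent series, and $|\varphi_h(i)|\le 3/2$. Hence $\varphi_h(i)$ is a strictly increasing function of $w_h(i)$.

A *shape* is a nonempty connected graph in which distinct nodes over the same vertex have distinct pairs $(\varphi_h,\varphi_{\bar h})$. It has no nontrivial automorphism. A connected graph is a cycle, or a path with a stop or a fold at each extremity. We call a graph *closed* if it has no stops.

For a special edge $\{i_0,i_1\}$ at side $h$ we have $\varphi_h(i_0)=\varphi_{\bar h}(i_1)/3$, and symmetrically. In a shape we can therefore orient the edge as $i_0\to i_1$ by the rule

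$$\varphi_{\bar h}(i_0)<\varphi_{\bar h}(i_1).\tag{3}$$

### Modules

A *local system* $X$ on a shape $\Gamma$ consists of:

- a finite-dimensional $K$-space $X_i$ for each node;
- a $\sigma_a$-semilinear bijection $T$ along each oriented edge labelled $a$;
- a $\sigma_s$-semilinear map $T$ with $q_s(T)=0$ at each fold labelled $s$.

Its *rank* is $\dim X_i$. Put $M(\Gamma,X)=\bigoplus_iX_i$. An ordinary arrow acts by $T$ along its edges, and by zero elsewhere. A special loop acts by $T$ at a fold. On a special edge $i_0\to i_1$ it acts by

$$s x=Tx\quad(x\in X_{i_0}),\qquad sx=\beta x-\gamma T^{-1}x\quad(x\in X_{i_1}).\tag{4}$$

**Theorem 2.1** ([BC, Main Theorem]). *Suppose that the rings $K[x;\sigma_s]/(q_s)$ are semisimple. As $(\Gamma,X)$ runs through the isomorphism classes of shapes with an indecomposable local system, $M(\Gamma,X)$ runs, without repetition, through the finite-dimensional indecomposable $\Lambda$-modules.*

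Here is the dictionary with [BC]. Reading both rays at a node gives a string or band $w$. Conversely, $\Gamma$ is the set of positions of $w$ modulo the shifts and reflections preserving $w$. Shapes with two stops, with a stop and a fold, with neither, and with two folds correspond respectively to asymmetric strings, symmetric strings, asymmetric bands and symmetric bands. Rule (3) is the natural orientation of [BC]. Local systems are $R_w$-modules, and $M(\Gamma,X)=M(C_w)\otimes_{R_w}X$.

## 3. Homomorphisms

For shapes $\Gamma,\Delta$, let $\Gamma\times\Delta$ be the graph with node sets $\Gamma_v\times\Delta_v$ and componentwise maps. We call its connected components *lines* and its stops *ends*. Put

$$D_h(i,j)=\varphi_h(i)-\varphi_h(j).$$

If side $h$ of $(i,j)$ leads to side $h'$ of $(i',j')$, then (2) gives

$$D_{\bar h'}(i',j')=3D_h(i,j),\qquad D_{h'}(i',j')=\tfrac13D_{\bar h}(i,j).\tag{5}$$

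So the unordered pair of signs of $D_h,D_{\bar h}$ is constant along a line. Call the line *nonnegative*, *positive* or *negative* if both numbers have that property. By (5), the *area*

$$\alpha(L)=D_h(i,j)\,D_{\bar h}(i,j)$$

is also independent of the node $(i,j)\in L$.

The *sign of an end* $(i,j,h)$ is the sign of $D_h(i,j)$. It is found by comparing the letters of $i$ and $j$ at $h$. The negative ends are those with letters (in, stop), (in, out) or (stop, out). A line with ends is nonnegative exactly when none of its ends is negative, and negative exactly when all of them are.

On a closed line, $D_h=D_{\bar h}=0$. Such a line is the graph of an isomorphism $\Gamma\cong\Delta$: its projections are surjective by connectedness, and injective because rays distinguish nodes. There is at most one closed line.

Let $X,Y$ be local systems on $\Gamma,\Delta$, with structure maps $T,U$. Define $H_L$ as follows.

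- If $L$ has two ends, choose a base node $(i,j)\in L$ and put $H_L=\operatorname{Hom}_K(X_i,Y_j)$.
- If $L$ has one end and a fold $(i,j)$, take the fold as base node and put $H_L=\{f\in\operatorname{Hom}_K(X_i,Y_j): fT=Uf\}$.
- If $L$ is closed, identify $\Gamma$ with $\Delta$ and let $H_L=\operatorname{Hom}(X,Y)$, the morphisms of local systems.

**Theorem 3.1.** *Taking matrix entries at the base nodes, and along the closed line if there is one, gives an isomorphism*

$$\operatorname{Hom}_\Lambda\big(M(\Gamma,X),M(\Delta,Y)\big)\ \xrightarrow{\ \sim\ }\bigoplus_{L\text{ nonnegative}}H_L .$$

For $q_s=x^2-1$, the nonnegative lines are the long h-lines of [G2].

*Proof.* **Step 1: the equations.** Write $f=(f_{ij})$ with $K$-linear entries $f_{ij}\colon X_i\to Y_j$. Commutation with the ordinary arrows says precisely that

- $f_{i'j'}T=Uf_{ij}$ for each ordinary edge $(i,j)\to(i',j')$;
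- $f_{ij}=0$ whenever $(i,j)$ carries a negative end.

Now consider a special loop. Left multiplications by $\beta$ and $\gamma$ commute with each other and with $T$, $U$ and all $f_{ij}$. At a fold, $\beta-T=\gamma T^{-1}$, and likewise for $U$. Substituting (4) into $fs=sf$ gives the following equations.

| In $\Gamma$ | In $\Delta$ | Equations |
|---|---|---|
| fold $i$ | fold $j$ | $f_{ij}T=Uf_{ij}$ |
| edge $i_0\to i_1$ | fold $j$ | $f_{i_1j}T=Uf_{i_0j}$ |
| fold $i$ | edge $j_0\to j_1$ | $f_{ij_0}T=-\gamma U^{-1}f_{ij_1}$ |
| edge $i_0\to i_1$ | edge $j_0\to j_1$ | (6) and (7) |

Here

$$f_{i_1j_0}T=-\gamma U^{-1}f_{i_0j_1},\tag{6}$$

$$f_{i_1j_1}T=Uf_{i_0j_0}+\beta f_{i_0j_1}.\tag{7}$$

In the second and fourth rows we have imposed $fs=sf$ on $X_{i_0}$. By the quadratic relation it then holds on $sX_{i_0}=X_{i_1}$ as well. In the third row the other component of the equation is $f_{ij_1}(T-\beta)=Uf_{ij_0}$, which is equivalent to the one listed.

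Thus there is one equation for each negative end, each fold and each edge of $\Gamma\times\Delta$. Each edge equation determines either of its two entries from the other, apart from the extra term $\beta f_{i_0j_1}$ in (7).

**Step 2: a homomorphism is supported on nonnegative lines.** Suppose not. Among the triples $(i,j,h)$ with $f_{ij}\ne0$, choose one with $D_h(i,j)$ minimal. This number is negative. By Step 1, $(i,j,h)$ is not an end, so it leads to some $(i',j',h')$.

By (5), $D_{\bar h'}(i',j')=3D_h(i,j)<D_h(i,j)$, so $f_{i'j'}=0$. The edge equation must therefore be (7), with $f_{i_0j_1}\ne0$. Here $(i',j')$ is $(i_0,j_0)$ or $(i_1,j_1)$. In either case (3) gives

$$D_{\bar h}(i_0,j_1)<D_{\bar h}(i',j')<D_h(i,j),$$

contradicting minimality.

**Step 3: triangularity.** Take special edges $i_0\to i_1$ and $j_0\to j_1$ at a side $h$. Let $x_0<x_1$ and $y_0<y_1$ be their values of $\varphi_{\bar h}$. Let $L$ be the line through $(i_0,j_0)$, and $L'$ the line through $(i_0,j_1)$. Then

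$$3\alpha(L)-3\alpha(L')=(x_0-y_0)(x_1-y_1)-(x_0-y_1)(x_1-y_0)=(x_1-x_0)(y_1-y_0)>0.$$

Moreover, if $L'$ is nonnegative, then $y_0<y_1\le x_0<x_1$, so $L$ is positive.

Consequently, for a family $(f_{ij})$ supported on nonnegative lines, a nonzero extra term can appear only in the equations of a positive line. It always comes from a line of strictly smaller area.

**Step 4: solving.** Prescribe an element of each $H_L$ with $L$ nonnegative. Put $f=0$ on all other lines. By Step 3 their equations will hold, whatever the remaining entries are.

Treat the nonnegative lines in order of increasing area. A closed line is not positive, so it has no extra terms, and its equations say that its entries form a morphism of local systems. Any other nonnegative line is a path with no negative end and at most one fold. Its extra terms are already known. Its edge equations therefore extend the prescribed entry at the base node in exactly one way, and its fold equation holds by the definition of $H_L$.

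Together with Step 2, this gives exactly one homomorphism with the prescribed entries. ∎

## 4. g-vectors and E-invariants

From now on $k$ is an algebraically closed field of any characteristic, and $A$ is a quotient of a finite-dimensional clannish $k$-algebra. Thus $A=\Lambda/I$, where $K=k$, all $\sigma_a$ are trivial, and each $q_s$ has two distinct nonzero roots. Idempotent special loops are covered by adding a suitable scalar to them.

The *admissible* paths, those containing no $ss$ and no $ab$ as in (1), form a basis of $\Lambda$. Since the clannish algebra is finite-dimensional, $I$ contains all sufficiently long admissible paths, and each vertex has at most one special loop.

Let $\Lambda_0$ be the subalgebra generated by the vertices and special loops. It is a product of copies of $k$. Write $e_S$ for the primitive idempotent belonging to a simple $\Lambda_0$-module $S$, and let ordinary arrows act on $S$ by zero. The $S$ killed by $I$ are the simple $A$-modules.

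Vectors are indexed by the simple $A$-modules, with the standard pairing $\langle\ ,\ \rangle$. Write $[S]$ for a unit vector, and $[v]$ for the sum of the $[S]$ at a vertex $v$. Put

$$g(M)_S=\dim\operatorname{Ext}^1_A(M,S)-\dim\operatorname{Hom}_A(M,S),\qquad E^+(M,N)=\dim\operatorname{Hom}_A(N,\tau_AM).$$

The E-invariant of [G2] is $E^+(M,N)+E^+(N,M)$. A minimal projective presentation of $M$ gives [AIR, Proposition 2.4]

$$E^+(M,N)=\dim\operatorname{Hom}_A(M,N)+\langle g(M),\underline{\dim}\,N\rangle.\tag{8}$$

Let $M=M(\Gamma,X)$ and $N=M(\Delta,Y)$ be $A$-modules, with $X,Y$ of ranks $m,n$.

An *exit* of $\Gamma$ is a stop $(i,h)$ such that an ordinary arrow starts at $h$. A *slot* is an exit or an ordinary edge. Each slot $d$ has an initial node $i_d$ and an arrow $a_d$, whose head we call $v_d$. Put

$$g^0(M)=m\sum_{d\text{ slot}}[v_d]-\underline{\dim}\,M .$$

A $\Lambda$-extension $0\to S\to E\to M\to0$ splits over $\Lambda_0$. It is therefore given by linear maps $\xi_a\colon M_{\operatorname{tail}a}\to S_{\operatorname{head}a}$, for ordinary $a$, such that $\xi_aM_b=0$ for the pairs in (1). These cocycles form the space

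$$Z(M,S)=\bigoplus_{d\text{ slot},\ S\text{ at }v_d}X_{i_d}^*.$$

Write $E_\xi$ for the extension given by $\xi$. The *defect* $\rho(M)_S$ is the codimension in $Z(M,S)$ of the subspace $\{\xi: IE_\xi=0\}$. In Section 5 we compute it for all modules needed in the classification.

For a fold $F=(i,j)$ of $\Gamma\times\Delta$, let $\eta_F=\dim\{f\colon X_i\to Y_j\mid fT=Uf\}$. Define

$$\kappa(M,N)=\sum_{L\text{ negative}}\omega_L+m\sum_{d\text{ exit of }\Gamma}\dim\operatorname{coker}N_{a_d}+\delta.\tag{9}$$

Here $\omega_L=mn$ if $L$ has two ends, and $\omega_L=mn-\eta_F$ if $L$ has a fold $F$. The last term is

$$\delta=\begin{cases}0&\text{if there is no closed line},\\ \dim\operatorname{Hom}(X,Y)&\text{if the closed line is a cycle},\\ \dim\operatorname{Hom}(X,Y)+mn-\eta_F-\eta_{F'}&\text{if it has folds }F,F'.\end{cases}$$

**Theorem 4.1.** *We have*

$$g(M)=g^0(M)-\rho(M),\qquad E^+(M,N)=\kappa(M,N)-\langle\rho(M),\underline{\dim}\,N\rangle .$$

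*Proof.* The exact sequence

$$0\to\operatorname{Hom}_\Lambda(M,S)\to\operatorname{Hom}_{\Lambda_0}(M,S)\to Z(M,S)\to\operatorname{Ext}^1_\Lambda(M,S)\to0$$

shows that

$$g^0(M)_S=\dim\operatorname{Ext}^1_\Lambda(M,S)-\dim\operatorname{Hom}_\Lambda(M,S).\tag{10}$$

The preimage of $\operatorname{Ext}^1_A(M,S)$ in $Z(M,S)$ is $\{\xi:IE_\xi=0\}$. This proves the first formula. By (8), it remains to prove

$$\dim\operatorname{Hom}(M,N)+m\sum_{d\text{ slot}}\dim N_{v_d}-\dim\operatorname{Hom}_{\Lambda_0}(M,N)=\kappa(M,N).$$

Let $d$ be an ordinary edge $i\to i'$. Each node $j'\in\Delta_{v_d}$ gives either an ordinary edge of $\Gamma\times\Delta$ lying over $d$, or an end of type (in, stop) or (in, out). If $d$ is an exit, then $\operatorname{rank}N_{a_d}$ is $n$ times the number of ends of type (stop, out) over $d$. Hence, counting in $\Gamma\times\Delta$,

$$m\sum_{d\text{ slot}}\dim N_{v_d}=mn\,(\#\text{ordinary edges}+\#\text{negative ends})+m\sum_{d\text{ exit}}\dim\operatorname{coker}N_{a_d}.$$

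A *block* of a graph is a special edge, a fold, or a node over a vertex with no special loop. By the table in Section 3, each block of $\Gamma\times\Delta$ contributes $mn$ to $\dim\operatorname{Hom}_{\Lambda_0}(M,N)$, except that a fold $F$ contributes $\eta_F$.

Now use Theorem 3.1 and add up line by line.

- A line with two ends has one more block than ordinary edges. If it has $0$, $1$ or $2$ negative ends, it contributes $0$, $0$ or $mn$.
- A line with one fold $F$ has as many other blocks as ordinary edges. It contributes $0$ if it is nonnegative, and $mn-\eta_F$ otherwise.
- A cycle has as many blocks as ordinary edges, and contributes $\dim\operatorname{Hom}(X,Y)$.
- A line with two folds has one more ordinary edge than non-fold blocks, and contributes $\dim\operatorname{Hom}(X,Y)+mn-\eta_F-\eta_{F'}$.

The total is (9). ∎

## 5. The effect of the ideal

A *core path* is an admissible path that begins and ends with an ordinary arrow. The elements $e_S$ and $e_Spe_{S'}$, with $p$ a core path and $S,S'$ at its head and tail, form a basis of $\Lambda$. Write $(r:b)$ for the coefficient of a basis element $b$ in $r\in\Lambda$. Call $b$ *involved* if $(r:b)\ne0$ for some $r\in I$. An idempotent $e_S$ is involved exactly when $S$ is not an $A$-module.

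A *trace* of a path $p$ in $\Gamma$, from $i$ to $j$, means that the composite of partial maps given by $p$ sends $i$ to $j$. A core path maps $X_i$ bijectively onto $X_j$ if it has such a trace, and kills $X_i$ if it has no trace from $i$. Indeed, in a subpath $asb$ the term $\beta x$ of (4) is killed because $ab=0$.

We say that $e_Spe_{S'}$ *occurs* in $\Gamma$ if $p$ has a trace, and that $e_S$ occurs if $\Gamma$ has a node over the vertex of $S$. Call $\Gamma$ *free* if no occurring basis element is involved. Then every $M(\Gamma,X)$ is an $A$-module.

If $M(\Gamma,X)\ne0$ is an $A$-module, contracting the blocks of $\Gamma$ gives a quiver of type $A$ or $\tilde A$ with no oriented cycle. Write $X_B=\bigoplus_{i\in B}X_i$ for a block $B$. The module is generated by the $X_B$ with $B$ a source.

**Lemma 5.1.** *Let $M(\Gamma,X)\neq0$ be an $A$-module. Suppose that the core path $p$ has a trace from a block $B$ to a block $B'$, and that this is the only trace of a core path from $B$ to $B'$.*

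1. *If $e_Spe_{S'}$ induces a nonzero map $X_B\to X_{B'}$, it is not involved.*
2. *This map is nonzero if $e_{S'}X_B\neq0\neq e_SX_{B'}$ and at most one of $B,B'$ is a fold.*

*Proof.* For $r\in I$, the component $X_B\to X_{B'}$ of $e_Sre_{S'}$ is $(r:e_Spe_{S'})$ times the given map. This proves (1).

On a special edge, with $T$ normalized to the identity, $s$ has matrix $\begin{pmatrix}0&-\gamma\\1&\beta\end{pmatrix}$. The roots of $q_s$ are nonzero, so all four entries of each eigenprojection are nonzero. Hence, for any node $i$ in a non-fold block $C$, the maps $X_i\to e_SX_C\to X_i$ are bijective. This gives (2). ∎

Indecomposable local systems on a shape with a stop have rank one. A rank one local system on a shape other than a cycle amounts to a choice of a root of $q_s$, called a *tag*, at each fold. By Lemma 5.1, the resulting module is an $A$-module exactly when no basis element acting nontrivially on it is involved.

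Local systems on a shape with two folds are modules over $R=k\langle e,f\rangle/(e^2-e,f^2-f)$, where $e,f$ are eigenprojections at the two folds.

**Proposition 5.2.** *Every indecomposable $A$-module $M=M(\Gamma,X)$ has at least one of the following types.*

- **(T)** *$\Gamma$ is not a cycle and $X$ has rank one.*
- **(F)** *$\Gamma$ is closed and free. Then $\rho(M)=0$.*
- **(P)** *$\Gamma$ is a cycle that is not free. Then $X$ has rank one, $\Gamma$ has one source and one sink, and $M$ is projective. If the sink lies over $v'$, then $\rho(M)=[v']$.*
- **(D)** *$\Gamma$ is not free and consists of a trace of a core path $p$ from one fold to another. For one pair $S,S'$ the element $e_Spe_{S'}$ is involved, and $X$ is the unique indecomposable local system of rank two on which it vanishes. Then $\rho(M)=[S]$.*

*There are only finitely many modules of types (P) and (D).*

*Proof.* Suppose $\Gamma$ is closed. It has no exits, so a basis element that does not occur in $\Gamma$ kills the subspace $M\subset E_\xi$. This gives $\rho=0$ in type (F). It remains to consider closed shapes that are not free, excluding type (T).

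*Two folds, rank at least two.* Neither $e$ nor $f$ is scalar, since $X$ is indecomposable. So every simple module at a vertex visited by $\Gamma$ is a composition factor of $M$. By Lemma 5.1, an occurring involved element must be some $e_Spe_{S'}$, with $p$ traced from fold to fold and the induced map zero.

Name the eigenprojections so that this says $ef=0$. The algebra $R/(ef)$ has basis $1,e,f,fe$, and is the product of $k$ and the path algebra of $A_2$. It has exactly one indecomposable module of dimension greater than one. That module has dimension two, and $(1-e)f$, $e(1-f)$ and $(1-e)(1-f)$ are nonzero on it. Thus $e_Spe_{S'}$ is the only occurring involved element.

This element acts as zero on extensions of $M$ by simples other than $S$. On $Z(M,S)$ it imposes one nontrivial condition: the component of $\xi$ on the last edge must vanish on the line transported from $e_{S'}X_B$, where $B$ is the source. Hence $\rho(M)=[S]$.

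*A cycle.* By Lemma 5.1 there are two traces, of core paths $p$ and $q$, between the same blocks $B,B'$. Then $B$ is the only source and $B'$ the only sink. Every other trace of a core path is the only one between its blocks. Also $p\ne q$, since otherwise exchanging the two traces would be an automorphism of $\Gamma$.

Normalize all edge maps to the identity, except for a matrix $W$ on the last edge of $q$. For $r\in I$, the component $X_B\to X_{B'}$ of $e_Sre_{S'}$ vanishes. This says

$$c\,(r:e_Spe_{S'})\,1+c'\,(r:e_Sqe_{S'})\,W=0,$$

with nonzero constants $c,c'$ independent of $X$. As $\Gamma$ is not free, one of the two coefficients is nonzero for some $r,S,S'$. Then both are nonzero, and $W$ is a scalar determined by $I$. So $X$ has rank one and is unique.

Both $p$ and $q$ give involved elements, so by Lemma 5.1 neither is a proper subpath of the other. An admissible path is determined by its length and its first arrow, and also by its length and its last arrow. At a vertex with a special loop, at most one ordinary arrow starts and at most one ends. Hence $B,B'$ lie over vertices $v,v'$ without special loops.

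Now $M$ has simple top $S_v$, and $g^0(M)=[v']-[v]$. By (10), $\operatorname{Ext}^1_\Lambda(M,S)$ is one-dimensional for $S=S_{v'}$ and zero for the other simple $A$-modules. The element $r$ acts nontrivially on the extension given by a nonzero cocycle on the last edge of $p$. So $\operatorname{Ext}^1_A(M,S)=0$ for all $S$. Thus $M$ is projective and $\rho(M)=[v']$.

The finiteness assertion follows because traces have bounded length. ∎

Type (D) does occur. Take one arrow $a$ between two vertices, each with a special loop. Then $\Lambda$ is hereditary of type $\tilde A_3$, and $\Lambda/(e_Sae_{S'})$ is hereditary of type $A_4$. Its sincere indecomposable module has type (D) and is τ-rigid.

### The defect in type (T)

For a slot $d$, let $z_d=a_dp$ be the longest core path such that $p$, possibly trivial, has a trace ending at $i_d$. This trace starts at a node $o_d$ in a source block $B_d$.

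Let $M$ have type (T), and let $S$ be a simple $A$-module at $v_d$. Call $d$ *outer for $S$* if it is an exit, or an edge ending at a fold whose tag is not that of $S$. At most two slots are outer for $S$.

For $S'$ at the vertex of $B_d$, put $c(d,S')=1$, unless $o_d$ is the initial node of a special edge. In that case put $c(d,S')=-\lambda'$, where $\lambda'$ is the root of $q_s$ that does not belong to $S'$.

**Proposition 5.3.** *In type (T), $\rho(M)_S$ is the rank of the following linear system in at most two unknowns $\xi_d$:*

$$\sum_{d\text{ outer for }S,\ B_d=B}(r:e_Sz_de_{S'})\,c(d,S')\,\xi_d=0 .$$

*Here $r$ runs through $I$, $B$ through the source blocks, and $S'$ through the simple summands of $X_B$.*

*Proof.* First let $\xi\ne0$ be supported on a single edge $d\colon i\to i'$ that is not outer. We show that $IE_\xi=0$.

Let $C$ be the block of $i'$, and let $\Gamma_1$ be the component containing $i$ after $d$ is deleted. At most one ordinary edge joins $\Gamma_1\cup C$ to the rest of $\Gamma$. So $\Gamma_1\cup C$ supports a submodule or a quotient $M'$ of $M$, and $X_C$ is a semisimple submodule of $M'$.

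Since $d$ is not outer, there is a $\Lambda_0$-map $\pi\colon X_C\to S$ that is nonzero on $X_{i'}$. The module $M_1=M'/X_C$ is a quotient of $M$. After rescaling $\pi$, the extension $E_\xi$ is the fibre product of $M$ and $M'/\ker\pi$ over $M_1$. It is therefore an $A$-module.

Thus $\rho(M)_S$ can be computed on cocycles supported on the outer slots. The ideal $I$ kills $E_\xi$ exactly when it kills each $e_{S'}X_B$ with $B$ a source. The only core path that starts in a source block and finishes through $d$ is $z_d$.

Normalize the edge maps to $1$. Then $e_{S'}X_B$ is spanned by $1$, or by $(-\lambda',1)$ if $B$ is a special edge. Applying $r$ to this vector gives the displayed equation, after rescaling each $\xi_d$ by a nonzero constant depending only on $d$. ∎

### Clannish algebras

For clannish algebras the subtraction in Theorem 4.1 can be carried out term by term. Call an exit $d$ *blocked* if $z_d\in I$.

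**Proposition 5.4.** *Suppose $A$ is clannish, so that $I$ is generated by core paths. Then a nonzero $M=M(\Gamma,X)$ is an $A$-module if and only if $\Gamma$ is free, and in that case*

$$\rho(M)=m\sum_{d\text{ blocked}}[v_d].$$

*Moreover, $E^+(M,N)$ is given by (9) with the blocked exits omitted, and with the negative lines having an end over a blocked exit omitted.*

*Proof.* The ideal $I$ is spanned by the $e_Spe_{S'}$ with $p$ containing a generating path. Both conditions in the first assertion therefore say that no generating path has a trace in $\Gamma$.

A generating path acts nontrivially on $E_\xi$ exactly when it is a final part of $z_d$ for an exit $d$ with $\xi_d\neq0$. Such a final part exists exactly when $d$ is blocked. This gives $\rho$.

Let $d=(i,h)$ be blocked, with $z_d=a_dp$. Its contribution to $\langle\rho(M),\underline{\dim}\,N\rangle$ is

$$m\dim\operatorname{coker}N_{a_d}+mn\cdot\#\{j: j\text{ has letter out at }h\}.$$

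For each such $j$, start at the negative end $(i,j,h)$ and follow its line backwards along $p$. Since $z_d$ has no trace in $\Delta$, we reach an end of type (in, stop) or (in, out). So the line has two negative ends, exactly one of which lies over an exit. The pairs $(d,j)$ thus correspond bijectively to the omitted lines, each of which has weight $mn$. ∎

## 6. The generically τ-regular components

An irreducible component $Z$ of a module variety is *generically τ-regular* if the generic codimension of an orbit in $Z$ equals the generic value of $E^+(M,M)$. It is *indecomposable* if its general module is indecomposable.

The algebra $A$ is tame, being a quotient of a clannish algebra [CB2]. We use the following result from [GLS1, §3] and [GLS2], as stated in [G2, Proposition 6.1].

> (∗) For a tame algebra over an algebraically closed field, the indecomposable generically τ-regular components are exactly the orbit closures of indecomposable τ-rigid modules, and the closures of unions of orbits through an irreducible curve that meets infinitely many orbits of bricks.

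On a closed shape $\Gamma$ define pairwise non-isomorphic local systems $X_\lambda$, for $\lambda\in k\setminus\{0,1\}$. On a cycle, $X_\lambda$ has rank one, with $\lambda$ on one edge and $1$ on the others. On a shape with two folds, $X_\lambda$ is the simple $R$-module

$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}\lambda&\lambda\\1-\lambda&1-\lambda\end{pmatrix}.$$

If $\Gamma$ is free, let $Z_\Gamma$ be the closure of the union of the orbits of the modules $M(\Gamma,X_\lambda)$. It is irreducible.

Call a closed shape *simple* if there are no nodes $i,j$ over one vertex with $\varphi_h(i)>\varphi_h(j)$ for both sides $h$. A closed shape has no stops, so no end of $\Gamma\times\Gamma$ has sign zero. Hence $\Gamma$ is simple exactly when the diagonal is the only nonnegative line of $\Gamma\times\Gamma$.

**Lemma 6.1.** *A shape $\Gamma$ carries infinitely many bricks of $A$ if and only if it is closed, free and simple. In that case all $M(\Gamma,X_\lambda)$ are bricks, and $\Gamma$ carries only finitely many other bricks.*

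*Proof.* By Proposition 5.2, a shape carrying infinitely many indecomposable $A$-modules is closed and free. If $M(\Gamma,X)$ is a brick, then $\operatorname{End}X=k$. On a cycle this forces rank one.

For two folds, the element $z=(e-f)^2$ is central in $R$, and $1,e,f,ef$ span $R$ over $k[z]$. On a brick, $z$ acts as a scalar. It acts as $1-\lambda$ on $X_\lambda$, so $R/(z-1+\lambda)\cong M_2(k)$ for $\lambda\ne0,1$.

The algebra $R/(z)$ is generated by $e$ and $w=e-f$, with $w^2=0$ and $ew=w(1-e)$. It is therefore a Nakayama algebra. Replacing $f$ by $1-f$ gives the same conclusion for $R/(z-1)$.

So, for both kinds of closed shape, all but finitely many $X$ with $\operatorname{End}X=k$ are among the $X_\lambda$. For $X=Y=X_\lambda$, every $H_L$ is nonzero. By Theorem 3.1, $M(\Gamma,X_\lambda)$ is a brick exactly when $\Gamma$ is simple. ∎

**Theorem 6.2.** *Let $A$ be a quotient of a finite-dimensional clannish algebra over an algebraically closed field of any characteristic. Its indecomposable generically τ-regular components are, without repetition:*

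1. *the orbit closures of the $A$-modules $M$ of types (T), (P), (D) satisfying $\kappa(M,M)=\langle\rho(M),\underline{\dim}\,M\rangle$;*
2. *the varieties $Z_\Gamma$, for $\Gamma$ closed, free and simple.*

*Represent a component of the first kind by $M$, and one of the second kind by any $M(\Gamma,X_\lambda)$. Then its generic g-vector is $g^0-\rho$. The generic value of $E^+$ on a product of two components, represented by $M$ and $N$, is*

$$\kappa(M,N)-\langle\rho(M),\underline{\dim}\,N\rangle,$$

*where distinct parameters are used if both components are of the second kind. All defects are given by Propositions 5.2 and 5.3.*

*Proof.* By Theorem 4.1, the equation in (1) says that $M$ is τ-rigid. We check that a module of type (F) that is not of type (T) is never τ-rigid. Here $\rho=0$, so $E^+(M,M)\ge\delta$.

For a cycle, $\delta=\dim\operatorname{End}X>0$. For two folds and rank $m\geq2$, let $V$ be the product of the conjugacy classes of $e$ and $f$. It is irreducible of dimension $2m^2-\eta_F-\eta_{F'}$. The orbit of $(e,f)$ under simultaneous conjugation has dimension $m^2-\dim\operatorname{End}X$, so its codimension in $V$ is $\delta$.

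Neither idempotent is scalar. Hence $V$ contains all the modules $X_\lambda\oplus X'$ for some fixed $X'$, and the invariant function $\operatorname{tr}(ef)$ is not constant on $V$. Therefore $\delta>0$. So (1) lists exactly the orbit closures of the indecomposable τ-rigid modules.

By Lemma 6.1 and (∗), each $Z_\Gamma$ in (2) is an indecomposable generically τ-regular component. Conversely, let a component $Z$ arise from a curve $C$ as in (∗). There are only finitely many shapes of bounded size, so infinitely many of the bricks met by $C$ have the same shape $\Gamma$. By Lemma 6.1, $\Gamma$ is closed, free and simple, and $C\cap Z_\Gamma$ is infinite. Hence $C\subset Z_\Gamma$, and $Z=Z_\Gamma$.

In each listed component, the orbits of the representing modules form a dense constructible subset. By Theorem 2.1 these subsets are pairwise disjoint, so the components are distinct. Finally, the formulas of Theorem 4.1 do not depend on the parameters, provided two parameters are distinct. They therefore give the generic values. ∎

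**Corollary 6.3.** *Let $A$ be a finite-dimensional clannish algebra. Then types (P) and (D) do not occur. A module $M$ of type (T) is τ-rigid if and only if both of the following hold:*

- *every negative line of $\Gamma\times\Gamma$ has an end over a blocked exit, or a fold at which the two tags agree;*
- *$M_{a_d}$ is surjective for every unblocked exit $d$.*

*The list of indecomposable generically τ-regular components, their dimension vectors, their generic g-vectors and their generic E-invariants depend only on the quiver, the set of special loops and the zero relations.*

*Proof.* Combine Theorem 6.2 with Proposition 5.4, noting that $\delta=0$ for the pair $(M,M)$ in type (T). Once the two roots of each $q_s$ are labelled, all the numbers involved are determined by shapes and tags. ∎

The skewed-gentle case is $I=0$. In particular, Geiß's classification and numerical formulas remain valid in characteristic 2 for skewed-gentle algebras defined with idempotent special loops.

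## 7. Infinitely many bricks force a one-parameter family

**Theorem 7.1.** *For $A$ as in Theorem 6.2, the following are equivalent.*

1. *$A$ has infinitely many bricks.*
2. *There is a closed, free, simple shape.*
3. *$A$ has infinitely many bricks of one dimension.*
4. *Some indecomposable generically τ-regular component has no dense orbit.*

*Proof.* Lemma 6.1 gives (2)⇒(3), and (3)⇒(1) is clear. Theorem 6.2 gives (2)⇔(4), because $Z_\Gamma$ contains infinitely many brick orbits, all of maximal dimension.

We prove (1)⇒(2). The regluing in Step 3 below is a combinatorial version of the classical construction of a multicurve from a weighted train track.

By Lemma 6.1 we may assume that there are bricks whose shapes have arbitrarily many nodes. Choose $\nu\geq2$ such that all core paths of length at least $\nu-1$ lie in $I$. Write $w_h^\nu(i)$ for the first $\nu$ letters of a ray. Call a node *deep* if its distance from every node carrying a fold or a stop is at least $\nu$. Fix a brick $M(\Gamma,X)$ with more than $2\nu$ nodes, large enough for the pigeonhole argument in Step 2.

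**Step 1: an order condition.** There are no deep nodes $i,j$ over one vertex with

$$w^\nu_h(i)>w^\nu_h(j)\quad\text{and}\quad w^\nu_{\bar h}(i)>w^\nu_{\bar h}(j).\tag{11}$$

Otherwise, walking from $(i,j)$ in either direction reaches a positive end in fewer than $\nu$ steps, without meeting a fold. This line and the diagonal both contribute to the endomorphism space in Theorem 3.1, which is impossible for a brick.

**Step 2: closing up.** Walk along a long segment of deep nodes. Two of them lie over the same vertex, are left through the same side, and have the same $w^\nu$ on both sides. Take the segment between them and identify its endpoints. This gives a cycle $\Gamma_1$.

By induction on the length of the truncation, every node has the same $w^\nu$ in $\Gamma_1$ as in $\Gamma$. In particular, (11) never holds in $\Gamma_1$.

**Step 3: regluing in order.** Over each vertex we can therefore choose a total order $<_h$ on the nodes of $\Gamma_1$ along which $w_h^\nu$ weakly increases and $w_{\bar h}^\nu$ weakly decreases. Let $<_{\bar h}$ be the reverse order.

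Let $V(h,\ell)$ be the set of nodes with letter $\ell$ at side $h$. Following this letter in $\Gamma_1$ gives a bijection $V(h,\ell)\to V(h',\ell')$, where $\ell'$ is the reverse letter. Replace it by the unique bijection $\pi$ that is increasing from $<_h$ to $<_{\bar h'}$.

The inverse of $\pi$ is increasing from $<_{h'}$ to $<_{\bar h}$. So the new bijections for $(h,\ell)$ and $(h',\ell')$ are mutually inverse, and for a special letter $\pi$ is an involution. They define a closed graph $\Gamma_2$ with the same nodes and letters.

Let $i$ run through $V(h,\ell)$ in increasing order, and consider the two lists

$$w^\nu_h(i)\qquad\text{and}\qquad \ell\cdot w^{\nu-1}_{\bar h'}(\pi i),$$

computed in $\Gamma_1$. Both are weakly increasing, and the old bijection shows that they are rearrangements of each other. Hence they are equal. By induction on the length of the truncation, $\Gamma_2$ and $\Gamma_1$ have the same $w^\nu$ at every node.

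If $i<_hj$, the letter of $i$ at $h$ is at most that of $j$. If the letters agree, then $\pi i<_{\bar h'}\pi j$. Iterating gives $\varphi_h(i)\le\varphi_h(j)$ in $\Gamma_2$. Since $<_h$ and $<_{\bar h}$ are opposite orders, no two nodes of $\Gamma_2$ satisfy $\varphi_h(i)>\varphi_h(j)$ on both sides.

**Step 4: passing to a shape.** In one component of $\Gamma_2$, identify nodes over the same vertex that have the same pair of rays. The rays of a node determine its letters and the rays of its neighbours. So the quotient $\Gamma_3$ is a graph with the same rays. It is a closed simple shape.

**Step 5: $\Gamma_3$ is free.** Every node of $\Gamma_3$ has the same $w^\nu$ as some deep node of $\Gamma$. So any core path of length at most $\nu$ with a trace in $\Gamma_3$ has a trace in $\Gamma$ starting at a deep node. Such a path acts nontrivially on $M(\Gamma,X)$, so its length is at most $\nu-2$. A core path of length greater than $\nu$ begins with one of length $\nu-1$ or $\nu$, and therefore has no trace in $\Gamma_3$.

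Thus every core path $p$ traced in $\Gamma_3$ has a trace in $\Gamma$ between blocks that are not folds. This is the only trace of a core path between those blocks, since two such traces would cover $\Gamma$, which has more than $2\nu$ nodes. By Lemma 5.1, no $e_Spe_{S'}$ is involved.

Finally, each vertex visited by $\Gamma_3$ carries a non-fold block of $\Gamma$. All its simple modules are therefore composition factors of $M(\Gamma,X)$, and their idempotents are not involved. So $\Gamma_3$ is free. ∎
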